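\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{nota}{Notations}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Ff}{\mathbb{F}_2}
\newcommand{\TT}{\mathbf{t}}
\newcommand{\im}{\mathrm{Im\,}}

\numberwithin{equation}{section}
\usepackage[colorlinks,linktocpage]{hyperref}
\hypersetup{citecolor=blue,linkcolor=blue}

\begin{document}
\title[The cohomology of $BPU(4)$]{A short computation of the cohomology of the classifying space of $PU(4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Fan's description of the integral cohomology ring of $BPU(4)$ and of the Steenrod squares on its mod $2$ cohomology. The proof uses one Gysin sequence and the Bockstein spectral sequence. Toda's computation of the mod $2$ cohomology ring is obtained along the way.
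\end{abstract}

\section{Introduction}\label{sec:introduction}

The projective unitary group $PU(n)$ is $U(n)$ modulo the scalar matrices. Cohomology classes of its classifying space $BPU(n)$ are the characteristic classes of bundles of $n\times n$ matrix algebras, and they give obstructions in the topological period-index problem \cite{AW14}. Once $n$ is inverted, $BPU(n)$ and $BSU(n)$ have the same cohomology. At the primes dividing $n$, complete answers are rare.

The ring $H^*(BPU(2);\Zz)$ is classical, because $PU(2)=SO(3)$; see Brown \cite{Brow82}. Vistoli \cite{Vis07}, building on Vezzosi \cite{Vezz00}, described $H^*(BPU(p);\Zz)$ for odd primes $p$.

With $\Zz/2$ coefficients, Kono-Mimura \cite{KM75} and Toda \cite{Tod87} used Eilenberg-Moore spectral sequences to treat $BPU(4m+2)$ and $BPSO(4m+2)$. The second family contains $BPU(4)=BPSO(6)$.

For general $n$, Gu \cite{Gu21} computed $H^*(BPU(n);\Zz)$ in dimensions at most $10$ from the Serre spectral sequence of $BU(n)\to BPU(n)\to K(\Zz,3)$, and the range was extended in \cite{FZZZ24}. Crowley-Gu \cite{CG21} identified the quotient by the torsion ideal with the ring of Weyl group invariants.

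Fan \cite{Fan24} determined the whole ring $H^*(BPU(4);\Zz)$, and the Steenrod squares on $H^*(BPU(4);\Zz/2)$. That proof, the only one we know, starts from Toda's results. It then uses the integral cohomology of $K(\Zz,3)$, differentials in Gu's spectral sequence, a comparison with $BPU(2)$, an explicit chain homotopy, and an argument with Krull dimension.

The purpose of this paper is to prove the same theorems without any of these. The idea is to replace $PSO(6)$ by its central extension
\[\Gamma=(SO(6)\times S^1)/\{\pm(1,1)\}.\]
On the one hand, $BSO(6)$ is a circle bundle over $B\Gamma$, and the Gysin sequence of this bundle can be solved by parity. On the other hand, the mod $2$ cohomology of $B\Gamma$ is a polynomial ring in one variable over that of $BPU(4)$. This gives the mod $2$ cohomology ring of $BPU(4)$. Its Bockstein spectral sequence then stops at $E_3$, again by parity, and the integral ring is read off from it. We take for granted only textbook material: Chern and Stiefel-Whitney classes, the Gysin sequence, the Leray-Hirsch theorem and the Bockstein spectral sequence.

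Several ingredients come from earlier work. Holla-Nitsure \cite{HN01} computed the mod $2$ cohomology of $BGO(2n,\Cc)$ from a Gysin sequence and a Koszul complex, and our treatment of $B\Gamma$ adapts their method. Groups of the same form as $\Gamma$ are used by Kubrak-Scavia \cite{KS22} to construct Eilenberg-Moore spectral sequences. The variables $\bar w_i$ and the primitive classes of Section \ref{sec:derivation} are Toda's. The polynomials $\alpha_i$ and the $Sq^1$-cycles $a,b,c$ below are Fan's. Lemma \ref{lem:saturation} is the descent argument of \cite{Vezz00,Fan24}; its application to $H^*(BPU(4);\Zz)$ is in the spirit of Feshbach \cite{Fes81}. What we add is the passage from $B\Gamma$ back to $BPU(4)$, and the deduction of the integral ring from the Bockstein spectral sequence alone.

\section{Main results}\label{sec:results}

\begin{nota}
Write $\Ff=\Zz/2$. Let $\Lambda=\Zz[\sigma_1,\dots,\sigma_4]$ be the ring of symmetric polynomials in $v_1,\dots,v_4$, with $\deg(v_i)=2$. We identify $\Lambda$ with $H^*(BU(4);\Zz)$, so that $\sigma_i$ is the $i$th Chern class. Let $K_4\subset\Lambda$ be the kernel of $\nabla=\sum_i\partial/\partial v_i$.
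\end{nota}

The first two theorems are \cite[Theorems 2.2 and 2.3]{Fan24}. The second is the main result.

\begin{thm}[Fan]\label{thm:K_4}
There are elements $\alpha_i\in K_4$ of degree $2i$ such that
\[K_4\cong\Zz[\alpha_2,\alpha_3,\alpha_4,\alpha_6]/(r),\quad r=64\alpha_6-97\alpha_2^3-27\alpha_3^2+144\alpha_2\alpha_4.\]
\end{thm}

\begin{thm}[Fan]\label{thm:BPU4}
As graded rings,
\[H^*(BPU(4);\Zz)\cong K_4\otimes\Zz[x_3,x_{10},x_{15}]/I,\quad \deg(x_i)=i,\]
where the ideal $I$ has the generators
\begin{gather*}
4x_3,\ 2x_3^2,\ \alpha_2x_3,\ \alpha_3x_3,\ 2x_{10},\ \alpha_2x_{10},\ \alpha_3x_{10},\ 2x_{15},\ \alpha_2x_{15},\ \alpha_3x_{15},\\
x_3^6\alpha_6+x_3^4x_{10}\alpha_4+x_3^5x_{15}+x_{10}^3+x_{15}^2.
\end{gather*}
\end{thm}

The next theorem, \cite[(4.10)]{Tod87}, is an input in \cite{Fan24}. Here it is proved in Section \ref{sec:mod 2}.

\begin{thm}[Toda]\label{thm:toda}
As graded rings, with $\deg(y_i)=i$,
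\[H^*(BPU(4);\Ff)\cong\frac{\Ff[y_2,y_3,y_5,y_8,y_9,y_{12}]}{(y_2y_3,\ y_2y_5,\ y_2y_9,\ y_9^2+y_3^2y_{12}+y_5^2y_8)}.\]
\end{thm}

The last theorem is \cite[Theorem 2.5]{Fan24}. The generators $y_8$ and $y_{12}$ are normalized as in that paper; see \eqref{eq:lifts}.

\begin{thm}[Fan]\label{thm:steenrod}
We have $Sq^1y_2=0$, and the squares of the other generators are as follows.
\[\begin{array}{c|c|c|c|c}
 &Sq^1&Sq^2&Sq^4&Sq^8\\ \hline
y_3&0&y_5&0&0\\
y_5&y_3^2&0&y_3^3+y_9&0\\
y_8&y_3^3&y_5^2&y_2^2y_8+y_{12}+y_3^4&y_8^2\\
y_9&y_5^2&y_3^2y_5&y_3y_5^2&y_3y_5y_9+y_5y_{12}+y_8y_9\\
y_{12}&y_3y_5^2&y_2y_{12}+y_3^2y_8&y_2^2y_{12}+y_3^2y_5^2&y_3^4y_8+y_8y_{12}
\end{array}\]
\end{thm}

\begin{nota}
The double cover $SU(4)\to SO(6)$ given by $\bigwedge^2\Cc^4\cong\Rr^6\otimes\Cc$ identifies $PU(4)$ with $SO(6)/\{\pm1\}$. Let
\[\phi:BSO(6)\to BPU(4),\qquad \pi:BU(4)\to BPU(4)\]
be induced by the quotient maps, and put
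\[H=H^*(BPU(4);\Ff),\qquad W=H^*(BSO(6);\Ff)=\Ff[w_2,\dots,w_6].\]
Reduction mod $2$ is denoted by $\rho$, and the torsion ideal of $H^*(BPU(4);\Zz)$ by $\TT$.
\end{nota}

We record some elementary facts. The map $BSU(4)\to BPU(4)$ has fiber $B(\Zz/4)$, so it induces an isomorphism
\begin{equation}\label{eq:invert 2}
H^*(BPU(4);\Zz)[\tfrac12]\cong(\Lambda/\sigma_1)[\tfrac12].
\end{equation}
Hence $\TT$ is $2$-primary. The space $BPU(4)$ is simply connected with $\pi_2=\Zz/4$, and $\pi$ is onto on $\pi_2$. Therefore $H^3(BPU(4);\Zz)\cong\Zz/4$, and $H^2$ has a single nonzero element $y_2$, which satisfies $\pi^*y_2=\sigma_1$.

\section{A derivation on the cohomology of $BSO(6)$}\label{sec:derivation}

We shall meet the following Koszul complex twice.

\begin{lem}\label{lem:koszul}
Let $R$ be a polynomial algebra over $\Ff$, and let $f,g\in R$ be nonzero and coprime. Let $d$ be an $R$-linear derivation of a commutative $R$-algebra which is free on $1,p,q,pq$. Suppose that $dp=f$ and $dq=g$. Then
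\[\ker d=R\oplus R(fq+gp),\qquad \im d=(f,g)R\oplus R(fq+gp).\]
\end{lem}
\begin{proof}
We have $d(r_0+r_1p+r_2q+r_3pq)=(r_1f+r_2g)+r_3(fq+gp)$. This vanishes exactly when $r_3=0$ and $(r_1,r_2)$ is a multiple of $(g,f)$.
\end{proof}

The multiplication $\{\pm1\}\times SO(6)\to SO(6)$ induces a ring homomorphism $\mu^*:W\to W[t]$, with $\deg(t)=1$. It records the effect of tensoring with a real line bundle, so
\[\mu^*w_k=\sum_i\binom{6-k+i}{i}w_{k-i}t^i.\]
Take as polynomial generators of $W$ the classes $w_2$, $w_3$ and
\[\bar w_4=w_4+w_2^2,\qquad \bar w_5=w_5+w_2w_3,\qquad \bar w_6=w_6+w_2w_4.\]
Then the formula becomes
\begin{equation}\label{eq:mu}
\begin{gathered}
\mu^*w_2=w_2+t^2,\qquad \mu^*w_3=w_3,\qquad \mu^*\bar w_5=\bar w_5,\\
\mu^*\bar w_4=\bar w_4+w_3t,\qquad \mu^*\bar w_6=\bar w_6+\bar w_5t.
\end{gathered}
\end{equation}
Call $x\in W$ \emph{primitive} if $\mu^*x=x$. By \eqref{eq:mu}, the classes
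\begin{gather*}
z_3=w_3,\qquad z_5=\bar w_5,\qquad z_9=w_3\bar w_6+\bar w_5\bar w_4,\\
z_8=\bar w_4^2+w_2w_3^2,\qquad z_{12}=\bar w_6^2+w_2\bar w_5^2
\end{gather*}
are primitive, and they satisfy $z_9^2=z_3^2z_{12}+z_5^2z_8$. Let $P$ be the subalgebra they generate. Let $Dx$ be the coefficient of $t$ in $\mu^*x$. Then $D$ is a derivation of $W$ of degree $-1$.

\begin{lem}\label{lem:D}\
\begin{enumerate}[(a)]
\item $P$ is free on $1,z_9$ over the polynomial algebra $\Ff[z_3,z_5,z_8,z_{12}]$.
\item $\ker D=P[w_2]$, and every class of odd degree in $\ker D$ lies in $\im D$.
\item If $Q$ is a subalgebra of primitive elements and $Q[w_2]=\ker D$, then $Q=P$.
\end{enumerate}
\end{lem}
\begin{proof}
The algebra $W$ is free on $1,\bar w_4,\bar w_6,\bar w_4\bar w_6$ over the polynomial algebra
\[R_0=\Ff[w_2,w_3,\bar w_5,\bar w_4^2,\bar w_6^2]=\Ff[w_2,z_3,z_5,z_8,z_{12}].\]
By \eqref{eq:mu}, $D$ vanishes on $R_0$, while $D\bar w_4=z_3$ and $D\bar w_6=z_5$. Lemma \ref{lem:koszul} gives $\ker D=R_0\oplus R_0z_9$ and $\ker D/\im D=\Ff[w_2,z_8,z_{12}]$. This proves (a) and (b).

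A nonzero primitive $x$ lies in $\ker D$, so in (c) we can write $x=\sum_{i\le n}q_iw_2^i$ with $q_i\in Q$ and $q_n\ne0$. Then $\mu^*x=\sum q_i(w_2+t^2)^i$ has degree $2n$ in $t$, which forces $n=0$. Thus $Q$ is the algebra of all primitives. By (b), the same is true of $P$.
\end{proof}

\section{On $H^*(BPU(4);\Zz/2)$}\label{sec:mod 2}

The group $\Gamma$ contains $SO(6)$ and a central circle $S^1$, which meet in $\{\pm1\}$. We have
\[\Gamma/SO(6)=S^1/\{\pm1\},\qquad \Gamma/S^1=PU(4).\]
The first equality makes $j:BSO(6)\to B\Gamma$ a principal circle bundle. Put $M=H^*(B\Gamma;\Ff)$, and let $e\in M^2$ be the mod $2$ Euler class of $j$. The Gysin sequence reads
\[\cdots\to M^{n-2}\xrightarrow{\ e\ }M^n\xrightarrow{\ j^*\ }W^n\xrightarrow{\ \partial\ }M^{n-1}\xrightarrow{\ e\ }M^{n+1}\to\cdots.\]

\begin{lem}[cf. \cite{HN01}]\label{lem:gysin}
We have $eM^{\mathrm{odd}}=0$ and $\im j^*=\ker D$.
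\end{lem}
\begin{proof}
We first check that $j^*\partial=D$. Take $X=E\Gamma/SO(6)$ as the model of $BSO(6)$. Let $L=S^1/\{\pm1\}$, let $\tau$ generate $H^1(L;\Ff)$, and let $m:L\times X\to X$ be the action. The pullback of $j$ along itself is the trivial bundle $L\times X\to X$, and $m$ is the bundle map covering $j$. By naturality of the Gysin sequence, $j^*\partial x$ is the coefficient of $\tau$ in $m^*x$.

Now $m$ is covered by the action $S^1\times E\Gamma\to E\Gamma$, which is equivariant for the multiplication $\{\pm1\}\times SO(6)\to SO(6)$. So $m$ pulls the universal vector bundle back to its tensor product with the M\"obius bundle of $L$. Thus $m^*x$ is $\mu^*x$ with $t$ replaced by $\tau$, and $j^*\partial=D$. In particular $\im D\subset\im j^*\subset\ker D$.

Let $x\in M^n$ with $n$ odd. By Lemma \ref{lem:D}(b), $j^*x=Dw=j^*\partial w$ for some $w$. Hence $x=\partial w+ex'$ with $x'\in M^{n-2}$. By induction on $n$ we have $ex'=0$, and so $ex=e\,\partial w=0$.

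Finally, let $w\in\ker D$ be homogeneous. If its degree is odd, then $w\in\im D\subset\im j^*$. If its degree is even, then $\partial w$ is a class of odd degree in $\ker j^*=eM$. Hence $\partial w=0$, and again $w\in\im j^*$.
\end{proof}

\begin{prop}\label{prop:phi}
The map $\phi^*:H\to W$ has kernel $y_2H$ and image $P$. Moreover, $y_2H^{\mathrm{odd}}=0$.
\end{prop}
\begin{proof}
Consider the fibration $BS^1\to B\Gamma\to BPU(4)$. Since $Dw_2=0$, there is a class $u\in M^2$ with $j^*u=w_2$. By \eqref{eq:mu}, $u$ restricts to $t^2\ne0$ on $B\{\pm1\}$. As $\{\pm1\}\subset S^1$, it follows that $u$ restricts to the generator of $H^2(BS^1;\Ff)$. By the Leray-Hirsch theorem, $M$ is the polynomial ring $H[u]$. The restriction of $j^*$ to $H$ is $\phi^*$.

The class $e$ comes from a character of $\Gamma$ which is $z\mapsto z^2$ on $S^1$. So $e$ vanishes on the fiber $BS^1$, and lies in $H^2$. It is nonzero by the Gysin sequence, because $W^1=0$. Hence $e=y_2$.

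It follows that $\ker\phi^*=H\cap y_2H[u]=y_2H$. Lemma \ref{lem:gysin} gives $y_2H^{\mathrm{odd}}=0$ and $(\phi^*H)[w_2]=\ker D$. The classes in $\phi^*H$ are primitive, since $\{\pm1\}$ maps trivially to $PU(4)$. So $\phi^*H=P$ by Lemma \ref{lem:D}(c).
\end{proof}

For $i=3,5,8,9,12$, choose $y_i\in H^i$ with $\phi^*y_i=z_i$. The classes of odd degree are unique. For the moment, $y_8$ and $y_{12}$ are determined only modulo $y_2H$. By Proposition \ref{prop:phi} and induction on the degree, $y_2$ and these five classes generate $H$, and $y_2y_3=y_2y_5=y_2y_9=0$.

\begin{prop}\label{prop:detection}
The classes $\pi^*y_2$, $\pi^*y_8$, $\pi^*y_{12}$ are algebraically independent, and $(\phi^*,\pi^*):H\to W\times\Lambda/2$ is injective.
\end{prop}
\begin{proof}
On $SU(3)\subset SU(4)$ we have $\bigwedge^2\Cc^4\cong\Cc^3\oplus\overline{\Cc^3}$, so $\Rr^6$ is the real representation underlying $\Cc^3$. Its total Stiefel-Whitney class is $1+\sigma_2+\sigma_3$. Therefore
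\[\pi^*y_8\equiv\sigma_2^2,\qquad \pi^*y_{12}\equiv\sigma_3^2\mod(\sigma_1,\sigma_4).\]
If there were a relation among these two classes and $\pi^*y_2=\sigma_1$, we could divide it by the largest possible power of $\sigma_1$ and then set $\sigma_1=\sigma_4=0$. This would give a relation between $\sigma_2^2$ and $\sigma_3^2$, which is absurd. The second assertion follows, because $\ker\phi^*=y_2H=y_2\Ff[y_2,y_8,y_{12}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toda}]
The class $y_9^2+y_3^2y_{12}+y_5^2y_8$ is killed by $\phi^*$. It is also killed by $\pi^*$, which vanishes in odd degrees. So all four relations hold in $H$. Modulo these relations, the polynomial ring is spanned by the monomials $y_2^{k+1}y_8^iy_{12}^l$ and the monomials in $y_3,y_5,y_8,y_9,y_{12}$ of degree at most one in $y_9$. The former give a basis of $\ker\phi^*$, and the latter map to a basis of $P$ by Lemma \ref{lem:D}(a).
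\end{proof}

\section{On the Bockstein spectral sequence}\label{sec:bockstein}

Let $X$ be a space with finitely generated integral cohomology groups. We use the following standard properties of its Bockstein spectral sequence $(E_r,\beta_r)$; see \cite{Brow61} or \cite[Chapter 10]{McC01}.
\begin{itemize}
\item $E_1=H^*(X;\Ff)$, $\beta_1=Sq^1$, and every $\beta_r$ is a derivation.
\item The rank of $\beta_r:E_r^{n-1}\to E_r^n$ is the number of summands $\Zz/2^r$ in $H^n(X;\Zz)$.
\item $\rho$ maps $H^*(X;\Zz)$ onto the permanent cycles, and maps the torsion subgroup onto the classes which become boundaries on some page.
\end{itemize}

In $W$ we have $Sq^1w_2=w_3$ and $Sq^1w_4=w_5$, and $Sq^1$ kills $w_3,w_5,w_6$. In $\Lambda/2$ we have $Sq^1=0$. So Proposition \ref{prop:detection} gives
\begin{equation}\label{eq:Sq1}
\begin{gathered}
Sq^1y_2=Sq^1y_3=0,\qquad Sq^1y_5=y_3^2,\qquad Sq^1y_9=y_5^2,\\
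Sq^1y_8=y_3^3,\qquad Sq^1y_{12}=y_3y_5^2.
\end{gathered}
\end{equation}
Hence $Sq^1$ kills the three classes
\[a=y_8+y_3y_5,\qquad b=y_{12}+y_3y_9,\qquad c=Sq^1(y_5y_9)=y_3^2y_9+y_5^3.\]
We use $a,b$ as generators in place of $y_8,y_{12}$. The last relation of Theorem \ref{thm:toda} becomes $y_9^2=y_3^2b+y_5^2a+y_3c$, which is still a monic quadratic equation for $y_9$. Since $c^2=y_3^4y_9^2+y_5^6$, it implies
\begin{equation}\label{eq:c}
c^2=y_3^6b+y_3^4y_5^2a+y_3^5c+y_5^6.
\end{equation}
Let $R$ be the polynomial subalgebra $\Ff[y_3,y_5^2,a,b]$ of $H$, and let $C$ be the subalgebra generated by $y_2^2,y_2^3,a,b$.

\begin{prop}\label{prop:bockstein}\
\begin{enumerate}[(a)]
\item $\rho(\TT)=(y_3,y_5^2)R\oplus Rc$, and $\im\rho=C\oplus\rho(\TT)$.
\item $4\TT=0$, and the dimension of $2\TT$ in degree $n$ is the number of pairs $i,j\ge0$ with $n=3+8i+12j$.
\end{enumerate}
\end{prop}
\begin{proof}
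By Theorem \ref{thm:toda},
\[H=y_2\Ff[y_2,a,b]\ \oplus\ R\{1,y_5,y_9,y_5y_9\},\]
and the second summand is a free $R$-module. By \eqref{eq:Sq1}, $Sq^1$ vanishes on the first summand, and Lemma \ref{lem:koszul} applies to the second with $f=y_3^2$ and $g=y_5^2$. Thus
\[\im Sq^1=(y_3^2,y_5^2)R\oplus Rc,\qquad E_2=\Ff[y_2,a,b]\oplus y_3\Ff[a,b].\]
Since $H^3(BPU(4);\Zz)\cong\Zz/4$, we have $\beta_2y_2=y_3$, and so $\beta_2y_3=0$. Also $\beta_2a=\beta_2b=0$, because $E_2^9=E_2^{13}=0$. As $y_2y_3=0$, the only basis monomials of $E_2$ with a nonzero differential are given by
\[\beta_2(y_2a^ib^j)=y_3a^ib^j.\]
Hence $E_3=C$. This is concentrated in even degrees, so $E_3=E_\infty$. Both assertions now follow from the properties listed above.
\end{proof}

Since $\ker\rho$ consists of the multiples of $2$, we have $\TT\cap\ker\rho=2\TT$. So $\rho$ induces an isomorphism $\TT/2\TT\cong\rho(\TT)$.

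\section{Proof of Theorem \ref{thm:K_4}}\label{sec:proof K_4}

The elements of $K_4$ are the symmetric polynomials which are invariant under a common translation of the $v_i$. Translating by $-\sigma_1/4$ shows that $K_4\to\Lambda/\sigma_1$ is injective.

\begin{lem}\label{lem:saturation}
Let $B$ be a torsion-free ring and $f:B\to K_4$ a homomorphism. Suppose that $B[\frac12]\to(\Lambda/\sigma_1)[\frac12]$ is bijective and $B/2\to\Lambda/2$ is injective. Then $f$ is an isomorphism.
\end{lem}
\begin{proof}
By the first hypothesis, $f$ is injective, and every $k\in K_4$ satisfies $2^sk=f(x)$ for some $s\ge0$ and $x\in B$. If $s>0$, then $x\in2B$ by the second hypothesis, and $s$ can be lowered.
\end{proof}

Following \cite{Fan24}, put
\begin{align*}
\alpha_2&=8\sigma_2-3\sigma_1^2,\\
\alpha_3&=8\sigma_3-4\sigma_1\sigma_2+\sigma_1^3,\\
\alpha_4&=4\sigma_4-\sigma_1\sigma_3+43\sigma_2^2-32\sigma_1^2\sigma_2+6\sigma_1^4,\\
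\alpha_6&=27\sigma_1^2\sigma_4+27\sigma_3^2-9\sigma_1\sigma_2\sigma_3-72\sigma_2\sigma_4+2\sigma_2^3.
\end{align*}
These lie in $K_4$, as one checks from $\nabla\sigma_i=(5-i)\sigma_{i-1}$. In the order listed, their images in $\Lambda/\sigma_1$ and in $\Lambda/2$ are
\begin{gather}
8\sigma_2,\qquad 8\sigma_3,\qquad 4\sigma_4+43\sigma_2^2,\qquad 27\sigma_3^2-72\sigma_2\sigma_4+2\sigma_2^3;\label{eq:mod sigma}\\
\sigma_1^2,\qquad \sigma_1^3,\qquad \sigma_1\sigma_3+\sigma_2^2,\qquad \sigma_1^2\sigma_4+\sigma_3^2+\sigma_1\sigma_2\sigma_3.\label{eq:mod 2}
\end{gather}

\begin{proof}[Proof of Theorem \ref{thm:K_4}]
Let $B$ be the ring with the stated presentation. It is torsion-free, because the coefficients of $r$ have no common factor. By \eqref{eq:mod sigma}, $r$ vanishes in $\Lambda/\sigma_1$, hence in $K_4$, and we get a map $B\to K_4$. The ring $B[\frac12]$ is polynomial on $\alpha_2,\alpha_3,\alpha_4$, so \eqref{eq:mod sigma} also gives the first hypothesis of Lemma \ref{lem:saturation}.

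The ring $B/2$ is free on $1,\alpha_3$ over $\Ff[\alpha_2,\alpha_4,\alpha_6]$. The classes $\sigma_1,\alpha_4,\alpha_6$ are algebraically independent in $\Lambda/2$, as in the proof of Proposition \ref{prop:detection}. So \eqref{eq:mod 2} gives the second hypothesis.
\end{proof}

The same lemma identifies the torsion-free quotient of the cohomology. The result is the case $n=4$ of the theorem of Crowley-Gu \cite{CG21}.

\begin{prop}\label{prop:free part}
The map $\pi^*$ induces an isomorphism from $F=H^*(BPU(4);\Zz)/\TT$ onto $K_4$.
\end{prop}
\begin{proof}
Let $T^4\subset U(4)$ be the diagonal torus. The map $BT^4\to BPU(4)$ factors through $B(T^4/S^1)$, whose cohomology is generated by the differences $v_i-v_j$. So $\pi^*$ maps $F$ into $K_4$. The first hypothesis of Lemma \ref{lem:saturation} is \eqref{eq:invert 2}. For the second, Proposition \ref{prop:bockstein} gives $F/2\cong\im\rho/\rho(\TT)\cong C$. Since $\pi^*a=\pi^*y_8$ and $\pi^*b=\pi^*y_{12}$, Proposition \ref{prop:detection} shows that $\pi^*$ is injective on $C$.
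\end{proof}

\section{Proof of Theorem \ref{thm:BPU4}}\label{sec:proof BPU4}

By Proposition \ref{prop:free part}, there are classes $\bar\alpha_i\in H^{2i}(BPU(4);\Zz)$ with $\pi^*\bar\alpha_i=\alpha_i$. After adding torsion classes, we may assume by Proposition \ref{prop:bockstein}(a) that $\rho\bar\alpha_i\in C$. In degrees $4,6,8,12$ the algebra $C$ has the bases
\[\{y_2^2\},\qquad\{y_2^3\},\qquad\{a,\ y_2^4\},\qquad\{b,\ y_2^2a,\ y_2^6\}.\]
Comparison with \eqref{eq:mod 2} shows that $\rho\bar\alpha_2=y_2^2$ and $\rho\bar\alpha_3=y_2^3$, and that $\rho\bar\alpha_4\equiv a$ and $\rho\bar\alpha_6\equiv b$ modulo $y_2H$. Everything proved so far holds for any choice of $y_8$ and $y_{12}$ in their cosets modulo $y_2H$. We now fix the choice so that
\begin{equation}\label{eq:lifts}
\rho\bar\alpha_2=y_2^2,\qquad\rho\bar\alpha_3=y_2^3,\qquad\rho\bar\alpha_4=a,\qquad\rho\bar\alpha_6=b.
\end{equation}

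Let $\beta$ be the Bockstein map from mod $2$ to integral cohomology, so that $\rho\beta=Sq^1$ and $2\beta=0$. Let $\bar x_3$ generate $H^3(BPU(4);\Zz)$, and put $\bar x_{10}=\beta(y_9)$ and $\bar x_{15}=\beta(y_5y_9)$. Then
\begin{equation}\label{eq:x}
\rho\bar x_3=y_3,\qquad\rho\bar x_{10}=y_5^2,\qquad\rho\bar x_{15}=c.
\end{equation}
Let $A=K_4\otimes\Zz[x_3,x_{10},x_{15}]/I$.

\begin{prop}\label{prop:relations}
There is a ring homomorphism $\Phi:A\to H^*(BPU(4);\Zz)$ with $\Phi(\alpha_i)=\bar\alpha_i$ and $\Phi(x_i)=\bar x_i$.
\end{prop}
\begin{proof}
Clearly $4\bar x_3=2\bar x_{10}=2\bar x_{15}=0$. Graded commutativity gives $2\bar x_3^2=0$, and the seven classes commute because $2\bar x_{15}=0$. For $i=2,3$ we have
\[\bar\alpha_i\bar x_{10}=\beta(y_2^iy_9)=0,\qquad\bar\alpha_i\bar x_{15}=\beta(y_2^iy_5y_9)=0.\]
Four relations remain: $\alpha_2x_3$, $\alpha_3x_3$, $r$, and the last generator of $I$. Their images are torsion classes; for $r$ this follows from Proposition \ref{prop:free part}. They reduce to zero mod $2$ by \eqref{eq:lifts}, \eqref{eq:x} and \eqref{eq:c}, so they lie in $2\TT$. Their degrees are $7$, $9$, $12$ and $30$, and $2\TT$ vanishes in these degrees by Proposition \ref{prop:bockstein}(b).
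\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BPU4}]
Let $N$ be the ideal $(x_3,x_{10},x_{15})$ of $A$. Then $\Phi(N)\subset\TT$, and the induced map $A/N=K_4\to F$ is inverse to the isomorphism of Proposition \ref{prop:free part}. It remains to show that $\Phi:N\to\TT$ is bijective.

By the definition of $I$, the group $N$ is generated by the monomials
\[\alpha_4^i\alpha_6^jx_3^kx_{10}^lx_{15}^\epsilon,\qquad\epsilon\in\{0,1\},\quad k+l+\epsilon>0.\]
By Proposition \ref{prop:bockstein}(a), their images $a^ib^jy_3^ky_5^{2l}c^\epsilon$ form a basis of $\rho(\TT)\cong\TT/2\TT$. Thus $\Phi(N)+2\TT=\TT$, and so $\Phi(N)=\TT$ because $4\TT=0$.

Fix a degree $n$. Let $m$ be the number of these monomials of degree $n$, and let $m'$ count those among them of the form $\alpha_4^i\alpha_6^jx_3$. In $A$, the latter are killed by $4$ and all the others by $2$. Using Proposition \ref{prop:bockstein}(b), we get
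\[|N^n|\le2^{m+m'}=|\TT^n/2\TT^n|\cdot|2\TT^n|=|\TT^n|.\]
So the surjection $N\to\TT$ is a bijection.
\end{proof}

\section{Proof of Theorem \ref{thm:steenrod}}\label{sec:proof steenrod}

By Propositions \ref{prop:phi} and \ref{prop:detection}, it suffices to check each formula after applying $\pi^*$, and modulo $y_2H$. Write $Sq$ for the total square, which is a ring homomorphism.

First we apply $\pi^*$. It kills both sides of the formulas for $y_3,y_5,y_9$. By \eqref{eq:lifts}, $\pi^*y_8=\alpha_4$ and $\pi^*y_{12}=\alpha_6$ in $\Lambda/2$. Let $\theta_1,\theta_2,\theta_3$ be the three products $(v_i+v_j)(v_k+v_l)$ with $\{i,j,k,l\}=\{1,2,3,4\}$. The formula for the cubic resolvent of a quartic, together with \eqref{eq:mod 2}, gives
\[\prod_i(X+\theta_i)=X^3+\alpha_4X+\alpha_6\quad\text{over }\Ff.\]
Put $s=1+\sigma_1$. The two factors of $\theta_i$ add up to $\sigma_1$, so $Sq\,\theta_i=\theta_i(s+\theta_i)$. Using $\theta_1+\theta_2+\theta_3=0$, we obtain
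\[Sq\,\alpha_4=s^2\alpha_4+s\alpha_6+\alpha_4^2,\qquad Sq\,\alpha_6=\alpha_6(s^3+s\alpha_4+\alpha_6).\]
These agree with the rows for $y_8$ and $y_{12}$.

Next we work modulo $y_2H$. The map $H/y_2H\cong P\to W/(w_2)$ sends $y_3,y_5,y_8,y_{12},y_9$ to $w_3,w_5,w_4^2,w_6^2,w_3w_6+w_4w_5$, so it is injective by Lemma \ref{lem:D}(a). We may therefore compute squares in $W$ and then set $w_2=0$. The Wu formula $Sq^iw_k=\sum_j\binom{k-j-1}{i-j}w_{k+i-j}w_j$ gives, modulo $w_2$,
\begin{align*}
Sq\,w_2&\equiv w_3,\\
Sq\,w_3&\equiv w_3+w_5+w_3^2,\\
Sq\,\bar w_4&\equiv w_4+w_5+(w_6+w_3^2)+w_3w_4+w_4^2,\\
Sq\,\bar w_5&\equiv w_5+w_3^2+(w_3w_6+w_4w_5+w_3^3)+w_5^2,\\
Sq\,\bar w_6&\equiv w_6+w_3w_4+w_3w_5+(w_4w_6+w_3^2w_4)+(w_5w_6+w_3w_4^2)+w_6^2.
\end{align*}
Substituting these in the definitions of the $z_i$, we find that modulo $y_2H$
\begin{align*}
Sq\,y_3&\equiv y_3+y_5+y_3^2,\\
Sq\,y_5&\equiv y_5+y_3^2+(y_9+y_3^3)+y_5^2,\\
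Sq\,y_8&\equiv y_8+y_3^3+y_5^2+(y_{12}+y_3^4)+y_3y_5^2+y_3^2y_8+y_3^5+y_8^2,\\
Sq\,y_9&\equiv y_9+y_5^2+y_3^2y_5+y_3^4+y_3y_5^2+(y_3^5+y_5^3)+y_3^2y_5^2\\
&\qquad+(y_3y_5y_9+y_5y_{12}+y_8y_9)+y_9^2,\\
Sq\,y_{12}&\equiv y_{12}+y_3y_5^2+y_3^2y_8+y_3^5+y_3^2y_5^2+(y_8y_{12}+y_3^4y_8)\\
&\qquad+\text{terms of degree}>20.
\end{align*}
These agree with the table, and $Sq^1y_2=0$ is part of \eqref{eq:Sq1}. This proves Theorem \ref{thm:steenrod}.\qed

\end{document}
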